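\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\Cov}{\mathcal{N}}
\newcommand{\Scales}{\mathcal{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\dK}{\mathrm{d}_K}
\newcommand{\rK}{\mathrm{r}_K}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diam}{diam}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Optimal bounds on the size of the $\mu$-medial axis}
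\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to dimensional constants, how large the $(d-1)$-volume of the
$\mu$-medial axis of a compact set $K\subseteq\RR^d$ can be outside the
$\eps$-neighborhood of $K$, given the covering numbers of $K$ at all scales.
The upper bound is an explicit integral. For every $K$ and every
$\mu\in[1/2,1)$, it is attained by a finite set whose diameter and covering
numbers are at most constant multiples of those of $K$. We also obtain the
optimal bound on the covering numbers of the $\mu$-medial axis, at small radii
in the plane and at all radii when $d\geq3$.

In particular, the covering number $N$ that appears in M\'erigot's estimate can
be replaced by $N^{1/d}$. In the plane, that estimate needs a logarithmic
correction, which we identify.
\end{abstract}

\maketitle

\section{Introduction}

How large can the medial axis of a compact set $K\subseteq\RR^d$ be, when all we
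know about $K$ is the number of balls of each radius needed to cover it?
M\'erigot \cite{M} gave a first answer. The purpose of this article is to give
one that is optimal up to constants depending only on $d$.

The medial axis consists of the points with several nearest points in $K$. It
has the homotopy type of the shape that it describes \cite{Lie}, and its
dimension is at most $d-1$ (see \cite{Erd}, and \cite{Lia} for its strata). But
it is unstable, and its $(d-1)$-volume may be infinite. One therefore works with
filtered versions \cite{CCL,LW}, such as the $\mu$-medial axis $\Med_\mu(K)$,
where the gradient of the distance function $\dK$ has norm at most $\mu<1$ (see
\S\ref{sec:def}). Throughout, $d\geq2$ and
\[
D=\diam K>0,\qquad s=\sqrt{1-\mu^2},\qquad
M_{\mu,\eps}(K)=\Med_\mu(K)\cap\{\dK>\eps\}.
\]
We write $\Cov(X,r)$ for the least number of closed balls of radius $r$ covering
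$X$. The letters $C$ and $c$ denote positive constants depending only on $d$.
The main theorem of \cite{M} states that for $\eps\leq D$ and small $\eta$,
\begin{equation}\label{eq:old}
\eta^{d-1}\,\Cov(M_{\mu,\eps}(K),\eta)\leq C\,N\,(D/s)^{d-1},
\qquad N=\Cov(\partial K,\eps/2),
\end{equation}
with the same bound for $\Haus^{d-1}(M_{\mu,\eps}(K))$.

The closest later result that we know of is due to Carlier, Delalande and
M\'erigot \cite[Theorem 2.1]{CDM}, and refines an estimate of Alberti, Ambrosio
and Cannarsa \cite{AAC}. For an $L$-Lipschitz convex function, it covers the
points of a ball of radius $R$ where the subdifferential has diameter at least
$\alpha$ by $C(L/\alpha)(R/\eta)^{d-1}$ balls of radius $\eta\leq R$. It applies
to $|x|^2-\dK^2(x)$. In another direction, David and Hook \cite{DH} proved a
Carleson packing condition for the balls that appear to meet the medial axis.

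Our bound uses the covering numbers $n(r)=\Cov(\partial K,r)$ at all scales. Set
\begin{equation}\label{eq:W}
W(t)=\inf_{st\leq r\leq t}\frac{r\,n(r)}{st},\qquad
I(T)=\int_T^{2D/s}W(t)\,t^{d-2}\dd t,
\end{equation}
with $I(T)=0$ for $T\geq 2D/s$.

\begin{theoremA}
For every compact set $K\subseteq\RR^d$, $0\leq\mu<1$ and $\eps\geq0$,
\[
\Haus^{d-1}(M_{\mu,\eps}(K))\leq C\,I(\eps),\qquad
\Cov(M_{\mu,\eps}(K),\eta)\leq C\,\frac{I(\eps)}{\eta^{d-1}}
\quad\text{for }0<\eta\leq\eps .
\]
\end{theoremA}

The second theorem shows that this cannot be improved, whatever the function $n$.

\begin{theoremB}
Let $K\subseteq\RR^d$ be compact, $1/2\leq\mu<1$, $0<\eps\leq D/2$ and
$0<\eta\leq s\eps$. There is a finite set $K'\subseteq\RR^d$ with
\begin{equation}\label{eq:adm}
\diam K'\leq CD,\qquad \Cov(K',r)\leq C\,n(r)\quad\text{for all }r>0,
\end{equation}
such that $\Haus^{d-1}(M_{\mu,\eps}(K'))\geq c\,I(\eps)$ and
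$\Cov(M_{\mu,\eps}(K'),\eta)\geq c\,I(\eps)/\eta^{d-1}$.
\end{theoremB}

Theorems \ref{th:upper} and \ref{th:lower} extend these statements to every
$\eta>0$, with a modified bound that is again optimal when $d\geq3$. To compare
with \eqref{eq:old}, put
\[
\Lambda=1\quad\text{if }d\geq3,\qquad \Lambda=\log_2(2/s)\quad\text{if }d=2 .
\]

\begin{corollaryC}
\textup{(i)} Let $0<\eta\leq\eps$ and $N=\Cov(\partial K,\eps/2)$. Both
$\Haus^{d-1}(M_{\mu,\eps}(K))$ and $\eta^{d-1}\Cov(M_{\mu,\eps}(K),\eta)$ are at
most
\[
C\,D^{d-1}\left(\frac{N^{1/d}}{s}+\frac{\Lambda}{s^{d-1}}\right).
\]
\textup{(ii)} If $d\geq3$ and $K$ consists of $N$ points, then
\[
\Haus^{d-1}(\Med_\mu(K))\leq
C\,D^{d-1}\left(\frac{N^{1/d}}{s^{1-1/d}}+\frac{1}{s^{d-1}}\right).
\]
For $\mu\geq1/2$, both bounds are optimal as functions of $N$, $D$ and $s$, up
to the value of $C$.
\end{corollaryC}

For $d\geq3$, part (i) implies \eqref{eq:old} and improves it. For $d=2$ the
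logarithm is necessary, so that \eqref{eq:old} is false in the plane
(Example~\ref{ex:false}).

The estimate of \cite{CDM}, applied on balls of radius comparable to their
distance to $K$, would give the term $r=\min(t,D)$ of the infimum in
\eqref{eq:W}, and with it the upper bound in (i). The contribution of this
article is the bound with the full infimum and, above all, its optimality for
every covering function. Two ranges remain open. In the plane, when
$\eta>s\eps$, our upper and lower bounds on covering numbers differ by the
factor $\Lambda$. And we do not seek the sharp behaviour as $\mu\to0$. We also
leave aside the stability of projections, to which \eqref{eq:old} is applied in
\cite{M}, since the optimal H\"older exponent is known \cite{CCM}.

\section{Medial axes and covering numbers}

\subsection{Projections and the $\mu$-medial axis}\label{sec:def}
Let $\proj_K(x)$ be the set of nearest points to $x$ in $K$. For $x\notin K$ it
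is contained in $\partial K$. Let $\rK(x)$ be the radius of the smallest ball
containing $\proj_K(x)$. The generalized gradient of $\dK$ has norm
$(1-\rK^2/\dK^2)^{1/2}$ \cite{Lie,CCL}, so we may take as a definition
\[
\Med_\mu(K)=\{x\notin K:\ \rK(x)\geq s\,\dK(x)\}.
\]
In particular $\dK\leq D/s$ on $\Med_\mu(K)$.

If $p\in\proj_K(x)$ and $p'\in\proj_K(x')$, adding the inequalities
$|x-p|^2\leq|x-p'|^2$ and $|x'-p'|^2\leq|x'-p|^2$ gives
$\langle x-x',p-p'\rangle\geq0$. This extends to convex combinations. Hence, for
$u$ in the convex hull of $\proj_K(x)$, $u'$ in that of $\proj_K(x')$, and
$\lambda\geq0$,
\begin{equation}\label{eq:minty}
|(x+\lambda u)-(x'+\lambda u')|\geq|x-x'| .
\end{equation}

\subsection{The function $W$}
The function $n$ is nonincreasing, equals $1$ on $[D,\infty)$, and satisfies
\begin{equation}\label{eq:doubling}
n(t)\,t^d\leq C\,n(r)\,r^d\qquad\text{for }t\leq r .
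\end{equation}

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(a)] $W$ is nonincreasing, and $W(t)\leq C\,W(2t)$.
\item[(b)] $n(t)\leq W(t)\leq\min\{n(st),\,n(t)/s\}$.
\item[(c)] For all $r,t>0$ one has $W(t)\phi_r(t)\leq C\,n(r)$, where
$\phi_r(t)=\min\{1,\ st/r,\ s(t/r)^d\}$.
\item[(d)] $W(t)\leq 2D/(st)$ for $D\leq t\leq 2D/s$. Hence
$I(D)\leq C\Lambda(D/s)^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from
$W(t)=s^{-1}\inf_{s\leq\rho\leq1}\rho\,n(\rho t)$ and \eqref{eq:doubling}. For
(c), use $W(t)\leq n(st)\leq n(r)$ if $r<st$, the definition of $W$ if
$st\leq r\leq t$, and $sW(t)\leq n(t)\leq C(r/t)^dn(r)$ if $r>t$. For (d), take
$r=\max(D,st)$ in \eqref{eq:W}.
\end{proof}

\section{An upper bound on the size of the $\mu$-medial axis}

When $\eta$ is not small, the $\mu$-medial axis may be $\eta$-dense in a
neighborhood of $K$, and it is then better to cover that whole neighborhood.
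Given $\eps\geq0$ and $\eta>0$, we therefore set $\eps_*=\max(\eps,\eta)$ and
\begin{equation}\label{eq:Psi}
\Psi=\min\left\{I(\eps_*),\ \inf_{T\geq\eps_*}
\left(\frac{n(T)\,T^d}{\eta}+I(T)\right)\right\}.
\end{equation}

\begin{theorem}\label{th:upper}
For every compact set $K$, $0\leq\mu<1$, $\eps\geq0$ and $\eta>0$,
\[
\Cov(M_{\mu,\eps}(K),\eta)\leq C\left(1+\Psi/\eta^{d-1}\right).
\]
\end{theorem}

\subsection{A local estimate}
We cut the $\mu$-medial axis into the layers
\[
L_t=\Med_\mu(K)\cap\{t<\dK\leq2t\}.
\]
To each point of a layer we attach a segment, and we stretch these segments
using \eqref{eq:minty}. This is Minty's device \cite{Min}, which is classical in
the study of singular sets of monotone maps \cite{AA}. Here the segments are
truncated, so that the stretching factor can be adapted to a small piece of $K$.

\begin{lemma}\label{lem:local}
Let $0<\eta\leq t$, $st\leq r\leq t$ and $o\in\RR^d$. The set of points of $L_t$
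that have a projection in $\B(o,r)$ can be covered by
$C\frac{r}{st}(t/\eta)^{d-1}$ balls of radius $\eta$.
\end{lemma}

\begin{proof}
It suffices to bound the cardinality of a subset $X$ of this set whose points are
at mutual distances greater than $\eta$. For $x\in X$, choose
$p\in\proj_K(x)\cap\B(o,r)$. Since $\rK(x)>st$, some $q\in\proj_K(x)$ satisfies
$|q-p|>st$. Let $S_x$ be the subsegment of $[p,q]$ of length $st$ starting at
$p$, so that $S_x\subseteq\B(o,2r)$. The segments
\[
S_x'=x+\frac tr\,(S_x-o),\qquad x\in X,
\]
have length $st^2/r$. They lie in $\B(o,5t)$ because $|x-o|\leq3t$. By
\eqref{eq:minty} they are at mutual distances greater than $\eta$. Their
$\eta/2$-neighborhoods are thus disjoint subsets of $\B(o,6t)$, each of volume
at least $c\,\eta^{d-1}st^2/r$. Comparing volumes gives the bound.
\end{proof}

\subsection{Summation over the layers}

\begin{proof}[Proof of Theorems A and \ref{th:upper}]
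Let $\eta\leq t$. Cover $\partial K$ by $n(r)$ balls of radius $r\in[st,t]$,
apply Lemma~\ref{lem:local} to each, and optimize over $r$. With
Lemma~\ref{lem:W}(a), this gives
\[
\eta^{d-1}\Cov(L_t,\eta)\leq C\,W(t)\,t^{d-1}
\leq C\int_t^{2t}W(\tau)\,\tau^{d-2}\dd\tau .
\]
The layer $L_t$ is empty unless $t<D/s$. Summing over $t=2^jT$, $j\geq0$, we get
\begin{equation}\label{eq:far}
\Cov(M_{\mu,T}(K),\eta)\leq C\,I(T)/\eta^{d-1}\qquad\text{for }T\geq\eta .
\end{equation}
This is the second inequality of Theorem A. The first follows by letting
$\eta\to0$, and then $\eps\to0$ for the case $\eps=0$.

For $T\geq\eta$, the set $\{0<\dK\leq T\}$ is covered by $n(T)$ balls of radius
$2T$, hence by $Cn(T)(T/\eta)^d$ balls of radius $\eta$. Together with
\eqref{eq:far}, this gives the bound corresponding to the infimum in
\eqref{eq:Psi}. It remains to obtain the one corresponding to $I(\eps_*)$. If
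$\eta\leq\eps$, it is \eqref{eq:far}. If $\eta>\eps$, take $T=\eta$ in the
preceding bound and note that $n(\eta)\leq C(1+I(\eta)/\eta^{d-1})$. Indeed
$n(\eta)=1$ if $\eta\geq D$, and otherwise
$I(\eta)\geq\int_\eta^{2\eta}n(t)t^{d-2}\dd t\geq c\,n(\eta)\eta^{d-1}$.
\end{proof}

\section{Sharpness of the bound}

In this section we prove Theorem B and the following converse to
Theorem~\ref{th:upper}. Recall that $\Lambda=1$ when $d\geq3$.

\begin{theorem}\label{th:lower}
Let $K$ be compact, $1/2\leq\mu<1$, $0<\eps\leq D/2$ and $\eta>0$. There is a
finite set $K'$ satisfying \eqref{eq:adm} such that
\[
\Cov(M_{\mu,\eps}(K'),\eta)\geq c\left(1+\frac{\Psi}{\Lambda\,\eta^{d-1}}\right).
\]
\end{theorem}

\subsection{Outline of the proof}
We fix $K,\mu,\eps,\eta$ as in the theorem. A \emph{scale} is a number
$2^j\eps_*$ with $j\in\ZZ$, and $\Scales$ is the finite set of scales in
$[\eps_*,2D/s)$. Since $W$ is nonincreasing, for every scale $T\geq\eps_*$,
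\begin{equation}\label{eq:discrete}
I(T)\leq C\sum_{t\in\Scales,\ t\geq T}w_t,\qquad w_t=W(t)\,t^{d-1}.
\end{equation}
A finite set $K'$ is \emph{admissible} if it satisfies \eqref{eq:adm}. By
\eqref{eq:doubling}, it is enough to check the covering condition when $r$ is a
scale. A number $\Sigma\geq0$ is \emph{realized} if some admissible $K'$
satisfies
\[
\Haus^{d-1}(M_{\mu,\eps}(K'))\geq c\Sigma,\qquad
\Cov(M_{\mu,\eps}(K'),\eta)\geq c\Sigma/\eta^{d-1}.
\]
A sum of at most three realized numbers is realized, by the set that realizes the
largest. To realize $\Sigma$, it suffices to find in $M_{\mu,\eps}(K')$ disjoint
pieces of hyperplanes, called \emph{walls}, of total volume at least $c\Sigma$,
such that every ball of radius $\eta$ meets at most $C$ of them.

\begin{example}[Two points]\label{ex:two}
Let $K'$ consist of two points at distance $D$. Then $\Med_\mu(K')$ is a
$(d-1)$-ball of radius $\mu D/(2s)$, all of whose points except the center are at
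distance greater than $D/2$ from $K'$. So $(D/s)^{d-1}$ is realized. This is the
example of \cite{M}.
\end{example}

In general we want about $W(t)$ walls of size $t$ for each $t\in\Scales$. For a
single $t$, a family of regular polygons provides them. The difficulty is to
superpose all the scales without increasing the covering numbers. For $d\geq3$
this is achieved by discarding some scales (\S\ref{sec:polygons}). In the plane,
discarding loses a logarithm, and the same points must produce walls at many
scales (\S\ref{sec:takagi}--\ref{sec:plane}).

\subsection{Selecting and packing scales}
The first lemma is a variant of Tao's frequency envelopes \cite{Tao}.

\begin{lemma}\label{lem:select}
Let $(b_t)$ be nonnegative numbers indexed by a finite set of scales. There is a
subset $G$ of these scales such that $\sum_tb_t\leq6\sum_{t\in G}b_t$, and with
the following property. If $G'\subseteq G$ is nonempty and $g>0$ is a function on
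$G'$ for which either $g(t)/t$ is nondecreasing or $t\,g(t)$ is nonincreasing,
then
\[
\sum_{t\in G'}b_t\,g(t)\leq4\max_{t\in G'}b_t\,g(t).
\]
\end{lemma}

\begin{proof}
Put $\theta(t,t')=\min(t/t',t'/t)^{1/2}$, and let $G$ be the set of $t$ such that
$b_t\geq\theta(t,t')b_{t'}$ for all $t'$. Given any $t$, let $t^*$ maximize
$\theta(t,t^*)b_{t^*}$. Since $\theta(t,t')\geq\theta(t,t^*)\theta(t^*,t')$, we
have $t^*\in G$. Also $b_t\leq\theta(t,t^*)b_{t^*}$. The first claim follows from
$\sum_{j\in\ZZ}2^{-|j|/2}\leq6$.

For the second, let $t_0=\max G'$ in the first case and $t_0=\min G'$ in the
second. For $t\in G'$ we have $b_t\leq b_{t_0}/\theta(t,t_0)$ and
$g(t)\leq\theta(t,t_0)^2g(t_0)$. We conclude with $\sum_{j\geq0}2^{-j/2}\leq4$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $N_t\geq0$ be integers indexed by the scales $t\in\Scales$ with $t\leq D$.
One can place $N_t$ cubes of side $64t$ for every $t$, all with disjoint
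interiors, so that the following holds. Suppose that a finite set $P_Q$ is given
in each cube $Q$, and that for every scale $r$,
\begin{equation}\label{eq:pack}
\sum_{t\leq r}N_t\,(t/r)^d+\sum_{Q:\ \mathrm{side}(Q)>64r}\Cov(P_Q,r)\leq C\,n(r).
\end{equation}
Then $\bigcup_QP_Q$ is admissible.
\end{lemma}

\begin{proof}
Proceed upwards from the smallest scale. Suppose that the cubes with $t\leq r$
have been stored in $m_r$ boxes of side $64r$. Group these boxes $2^d$ at a time
into $\lceil m_r/2^d\rceil$ boxes of side $128r$, and add the $N_{2r}$ new cubes
as further boxes. By induction, $m_r=\lceil\sum_{t\leq r}N_t(t/r)^d\rceil$, and
eventually a single box remains. The cubes with $t\leq r$ are covered by $Cm_r$
balls of radius $r$, so \eqref{eq:pack} gives the covering condition. For the
scale $r\in[D,2D)$ it gives $m_r\leq C$. Hence a single box, of side at most
$CD$, remains after a bounded number of further steps.
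\end{proof}

\subsection{Regular polygons}\label{sec:polygons}
For $t\in\Scales$, put $\sigma_t=\max(s,\eta/t)\leq1$ and
$k_t=\lfloor2/\sigma_t\rfloor$. Thus $k_t\geq2$ and
$1/\sigma_t\leq k_t\leq2/\sigma_t$. Let $P_t$ be the vertex set of a regular
$k_t$-gon centered at the origin in $\RR^2\times\{0\}$, with side
$\ell=8st/\mu\leq16st$. When $k_t=2$, the segment counts as two sides with
opposite normals. The circumradius is at most $k_t\ell/4\leq4k_tst\leq8t$, so
\begin{equation}\label{eq:polycov}
\Cov(P_t,r)\leq C\bigl(1+k_t\min\{1,st/r\}\bigr).
\end{equation}

To a side with midpoint $m$ and outer unit normal $\nu$, attach the wall
\[
\bigl\{m+y\nu+z:\ 2t\leq y\leq3t,\ z\in\{0\}\times\RR^{d-2},\ |z|\leq t\bigr\},
\]
which has volume $ct^{d-1}$ and lies in $\B(0,12t)$. The vertices nearest to a
point of this wall are the two ends of the side. Their distance $R$ to the point
satisfies $R\geq2t>\eps$ and
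\[
R^2\leq\ell^2/4+16t^2=\ell^2/(4s^2)\leq(8t)^2 .
\]
In particular $\ell/2\geq sR$. So the $k_t$ walls lie in $M_{\mu,\eps}(K')$
whenever $K'\cap\B(0,20t)=P_t$. They are at mutual distances at least
$4t\sin(\pi/k_t)\geq8t/k_t\geq4\eta$.

\begin{proposition}\label{prop:polygons}
The number $\Psi/\Lambda$ is realized.
\end{proposition}

\begin{proof}
\textsc{Step 1: choice of weights.}
Let $a_t=n(t)t^d/\eta$. For $t\in\Scales$ with $t\leq D$, define in increasing
order
\[
b_t=\min\Bigl\{w_t,\ \Bigl(a_t-\sum_{t'<t}b_{t'}\Bigr)_+\Bigr\}.
\]
By induction $\sum_{t\leq r}b_t\leq\max_{t\leq r}a_t$. With \eqref{eq:doubling},
we obtain for every scale $r$
\begin{equation}\label{eq:b}
b_t\leq w_t,\qquad b_t\leq a_t,\qquad\sum_{t\leq r}b_t\leq C\,n(r)\,r^d/\eta .
\end{equation}
We claim that
\begin{equation}\label{eq:cut}
\Psi\leq C\sum_tb_t+C\sum_{t\in\Scales,\ t>D}w_t .
\end{equation}
If $b_t=w_t$ for all $t\leq D$, this follows from $\Psi\leq I(\eps_*)$ and
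\eqref{eq:discrete}. Otherwise, let $T$ be the largest scale with $b_T<w_T$. Then
$\sum_{t\leq T}b_t\geq a_T$, and \eqref{eq:cut} follows from
$\Psi\leq a_{2T}+I(2T)$, $a_{2T}\leq2^da_T$ and \eqref{eq:discrete}.

Let $G$ be given by Lemma~\ref{lem:select} for $(b_t)$. Put
$N_t=\lfloor b_t/(\Lambda k_tt^{d-1})\rfloor$ for $t\in G$, and $N_t=0$
otherwise. Let $\Sigma=\sum_tN_tk_tt^{d-1}$. Rounding down costs at most
$\sum_{t\leq D}k_tt^{d-1}\leq CD^{d-1}/s$. By Lemma~\ref{lem:W}(d), the last sum
in \eqref{eq:cut} is at most $C\Lambda(D/s)^{d-1}$. Therefore
\[
\Psi/\Lambda\leq C\Sigma+C(D/s)^{d-1}.
\]
By Example~\ref{ex:two}, it is enough to realize $\Sigma$.

\smallskip
\textsc{Step 2: the set $K'$.}
Put a translate of $P_t$ at the center of each of the $N_t$ cubes of side $64t$
given by Lemma~\ref{lem:pack}, and let $K'$ be the union. All the walls lie in
$M_{\mu,\eps}(K')$, their total volume is $c\Sigma$, and a ball of radius $\eta$
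meets at most one of them. It remains to check \eqref{eq:pack}. By
\eqref{eq:polycov}, its left-hand side is at most $C$ times
\[
\sum_tN_t\min\{1,(t/r)^d\}+\sum_{t>r}N_tk_t\min\{1,st/r\}.
\]
We have $N_tk_t\leq b_t/(\Lambda t^{d-1})$ and $1/k_t\leq s+\eta/t$. Moreover
$s\min\{1,(t/r)^d\}\leq\phi_r(t)$, and $\min\{1,st/r\}=\phi_r(t)$ for $t>r$. So
the above is at most
\begin{equation}\label{eq:twosums}
\frac2\Lambda\sum_{t\in G}b_t\,g(t)+\sum_{t\in G}\frac{\eta\,b_t}{\max(t,r)^d},
\qquad g(t)=\frac{\phi_r(t)}{t^{d-1}} .
\end{equation}

In the second sum, the scales $t\leq r$ contribute at most $Cn(r)$ by
\eqref{eq:b}. Each term with $t>r$ is at most $n(t)\leq n(r)$, so these terms
contribute at most $4n(r)$ by Lemma~\ref{lem:select}.

In the first sum, each term is at most $W(t)\phi_r(t)\leq Cn(r)$, by
Lemma~\ref{lem:W}(c). We have
\[
g(t)=\frac{st}{r^d}\ \ (t\leq r),\qquad
g(t)=\frac{s\,t^{2-d}}{r}\ \ (r<t<r/s),\qquad
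g(t)=t^{1-d}\ \ (t\geq r/s).
\]
Lemma~\ref{lem:select} applies to the first and third ranges, and also to the
second when $d\geq3$. When $d=2$, the second range contains at most $\Lambda$
scales. In all cases the first sum is at most $C\Lambda n(r)$. So
\eqref{eq:twosums} is at most $Cn(r)$.
\end{proof}

\subsection{A curve with walls at many scales}\label{sec:takagi}
We use a parabolic version of Takagi's function \cite{Tak}. A \emph{$t$-cell} is
a closed interval between two consecutive points of $3st\ZZ$.

\begin{lemma}\label{lem:takagi}
Let $s\leq2^{-7}$, and let $t_1\leq t_2\leq2t_1/s$ with $t_2/t_1$ a power of two.
There is a $\frac1{10}$-Lipschitz function $f:\RR\to\RR$ with $f(0)=0$ whose
curve $\Gamma(x)=(x,-f(x))$ has the following properties. For each
$t=2^jt_1\in[t_1,t_2]$ and each $t$-cell $J=[\alpha,\beta]$ there is a segment
$F_J$ of length $t/4$ such that:
\begin{enumerate}
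\item[(a)] the points of $\Gamma(\RR)$ nearest to any $z\in F_J$ are exactly
$\Gamma(\alpha)$ and $\Gamma(\beta)$, and their distance to $z$ lies in
$(t,1.3t]$;
\item[(b)] a disc of radius $\eta\leq st_1$ meets at most $C$ of all these
segments.
\end{enumerate}
\end{lemma}

By (a), the segments are disjoint. Also $F_J\subseteq M_{\mu,t}(K')$ for every
compact $K'\subseteq\Gamma(\RR)$ containing $\Gamma(\alpha)$ and $\Gamma(\beta)$,
because $|\Gamma(\alpha)-\Gamma(\beta)|/2\geq3st/2\geq s\cdot1.3t$.

\begin{proof}
All sums below run over numbers of the form $2^jt_1$. On each $t$-cell
$[\alpha,\beta]$ put $\pi_t(x)=(x-\alpha)(\beta-x)/(3t)$. The function $\pi_t$ is
nonnegative and $s$-Lipschitz. The function $\pi_t(x)+x^2/(3t)$ is convex, and it
is affine on every $t$-cell. Define
\[
f=\pi_{t_2}+\sum_{t_1\leq t\leq t_2}\pi_t .
\]
Its Lipschitz constant is at most $s(\log_2(2/s)+2)\leq1/10$.

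Fix $t$ and $J=[\alpha,\beta]$, and put $q(x)=(x-\alpha)(x-\beta)$. Let $\ell$ be
the affine function that agrees with $f$ at $\alpha$ and $\beta$, let $m$ be its
slope, and let $e=f-\ell$. Write $f=f_-+f_+$ with $f_-=\sum_{t'\leq t}\pi_{t'}$.
Then $f_-\geq\pi_t$, and $f_-$ vanishes at $\alpha$ and $\beta$. Since
$1/t_2+\sum_{t<t'\leq t_2}1/t'=1/t$, the function $f_+-\ell+q/(3t)$ is convex on
$\RR$ and affine on $J$. It vanishes at $\alpha$ and $\beta$, so it is
nonnegative everywhere. As $\pi_t=-q/(3t)$ on $J$, we conclude that
\begin{equation}\label{eq:e}
e\geq\frac{2|q|}{3t}\ \text{ on }J,\qquad e\geq-\frac{q}{3t}\ \text{ outside }J .
\end{equation}

Let $F_J$ consist of the points $z=(z_1,z_2)$ on the perpendicular bisector of the
chord $[\Gamma(\alpha),\Gamma(\beta)]$ that lie above the chord, at distance
$y\in[t,5t/4]$ from its midpoint. Then $R=|z-\Gamma(\alpha)|$ lies in $(t,1.3t]$.
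Suppose that $|x-z_1|\leq3t/2$. The number
\[
H=z_2+\ell(x)=y\sqrt{1+m^2}+m(x-z_1)
\]
lies in $[0.85t,1.41t]$. The point $(x,-\ell(x))$ is on the line of the chord, so
its squared distance to $z$ is $R^2+(1+m^2)q(x)$. Hence
\[
|\Gamma(x)-z|^2-R^2=(1+m^2)q(x)+2He(x)+e(x)^2 .
\]
By \eqref{eq:e}, this is at least $(1.13-1.01)|q(x)|$ on $J$, and at least
$(1-0.94)q(x)$ outside $J$. Thus
\begin{equation}\label{eq:power}
|\Gamma(x)-z|^2-R^2\geq|q(x)|/20\qquad\text{whenever }|x-z_1|\leq3t/2 .
\end{equation}
For the other values of $x$ we have $|\Gamma(x)-z|>3t/2>R$. This proves (a).

For (b), let $z\in F_J$ and $z'\in F_{J'}$ with $|z-z'|\leq2\eta$. The distance to
$\Gamma(\RR)$ is $1$-Lipschitz, so by (a), $J$ and $J'$ are $t$-cells for the same
$t$. Let $x$ be an end of $J'$. Then $|x-z_1|\leq1.3t+2\eta\leq3t/2$ and
$|\Gamma(x)-z'|\leq|\Gamma(\alpha)-z'|$. So \eqref{eq:power} gives
\[
\frac{|q(x)|}{20}\leq|\Gamma(x)-z|^2-|\Gamma(\alpha)-z|^2
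\leq2\langle z'-z,\Gamma(x)-\Gamma(\alpha)\rangle\leq5\eta\,|x-\alpha| .
\]
Hence $x=\alpha$ or $|x-\beta|\leq100st$. This leaves a bounded number of choices
for $J'$.
\end{proof}

\begin{example}[Failure of \eqref{eq:old} in the plane]\label{ex:false}
Let $s\leq2^{-7}$, let $t_1=4$, and let $t_2$ be the largest power of two not
exceeding $1/s$. The finite set $K=\Gamma(12s\ZZ\cap[0,3])$ has diameter
$D\in(2,4)$. For each power of two $t\in[t_1,t_2]$, the interval $[0,3]$ contains
at least $1/(2st)$ $t$-cells, and each gives a segment of length $t/4$ in
$M_{\mu,D}(K)$. Therefore
\[
\Haus^1(M_{\mu,D}(K))\geq c\,\frac Ds\log\frac1s,
\qquad\text{while}\qquad\Cov(\partial K,D/2)\leq C .
\]
The gap in \cite[\S4.3]{M} is that a Lipschitz constant of order $s^{-2}$ is
subsequently used as if it were of order $s^{-1}$.
\end{example}

\subsection{The planar case}\label{sec:plane}

\begin{proposition}\label{prop:plane}
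If $d=2$, $s\leq2^{-7}$ and $\eta\leq s\eps$, then $I(\eps)$ is realized.
\end{proposition}

\begin{proof}
Here $\eps_*=\eps$. For $t\in\Scales$ put
\[
\lambda_t=s\,w_t=st\,W(t)=\inf_{st\leq r\leq t}r\,n(r),
\]
and let $G$ be given by Lemma~\ref{lem:select} for $(\lambda_t)$. By
\eqref{eq:discrete}, $I(\eps)\leq Cs^{-1}\sum_{t\in G}\lambda_t$. We split $G$
into three parts, and realize the sum of $\lambda_t/s$ over each nonempty part.
By Lemmas \ref{lem:select} and \ref{lem:W}(b,c), for every $r>0$,
\begin{equation}\label{eq:tails}
\sum_{t\in G,\ st>r}\frac{\lambda_t}{st}\leq4\,n(r),\qquad
\sum_{t\in G,\ t\leq r}\frac{\lambda_t\,t}{r^2}\leq C\,n(r).
\end{equation}

\smallskip
\textsc{Part 1: $t\leq D$ and $\lambda_t<t$.}
The sum is at most $2D/s$, so Example~\ref{ex:two} applies.

\smallskip
\textsc{Part 2: $t>D$.}
Let $t_1$ and $t_2$ be the extreme scales of this part, so that
$t_2\leq2t_1/s$. Take $\Gamma$ from Lemma~\ref{lem:takagi}, and let $K'$ be the
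union, over the scales $t$ of this part, of the sets
$\Gamma(3st\ZZ\cap[0,3\lambda_t])$. Each $t$ provides
$\lfloor W(t)\rfloor\geq W(t)/2$ walls of length $t/4$, for a total length of at
least $\lambda_t/(8s)$.

By Lemma~\ref{lem:W}(d), $\lambda_t\leq2D$, so $\diam K'\leq CD$. It remains to
bound $\Cov(K',r)$ for $r\leq D$. If $st\leq r$, then $r\in[st,t]$ and
$\lambda_t\leq r\,n(r)$. The points coming from all such scales therefore lie on
$\Gamma([0,3r\,n(r)])$, which is covered by $Cn(r)$ discs of radius $r$. Every
other scale contributes at most $2\lambda_t/(st)$ points, and by \eqref{eq:tails}
these scales contribute at most $8n(r)$ points in total. So $K'$ is admissible.

\smallskip
\textsc{Part 3: $t\leq D$ and $\lambda_t\geq t$.}
Put two of these scales in the same \emph{class} if they belong to the same block
$[\eps s^{-i},\eps s^{-i-1})$, $i\in\ZZ$, and have the same value of
$\lfloor\log_2\lambda_t\rfloor$. For a class $S$, let $t_1=t_1(S)$ and
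$t_2=t_2(S)$ be its extreme scales, and let $\lambda_S=\min_{t\in S}\lambda_t$.
Then $t_2<t_1/s$ and $\lambda_S>\lambda_{t_2}/2\geq t_2/2$. So
$N_S=\lceil\lambda_S/t_2\rceil$ is at most $2\lambda_S/t_2$.

With $\Gamma$ given by Lemma~\ref{lem:takagi} for $t_1,t_2$, let
$P_S=\Gamma(3st_1\ZZ\cap[0,3t_2])$. For each $t\in S$, this set has at least
$t_2/(2st)$ walls of length $t/4$. These walls, and the discs centered on them
that touch $P_S$, lie in $\B(0,8t_2)$. Using Lemma~\ref{lem:pack}, place $N_S$
translates of $P_S$ in squares of side $64t_2$, with the origin sent to the
center. Let $K'$ be the union over all classes. Its walls have total length at
least
\[
\sum_S\frac{\#S\cdot\lambda_S}{8s}\geq\sum_S\sum_{t\in S}\frac{\lambda_t}{16s},
\]
and a disc of radius $\eta$ meets at most $C$ of them.

We check \eqref{eq:pack}. For $r<t_2$ we have
$\Cov(P_S,r)\leq Ct_2/\max(r,st_1)$. So the left-hand side of \eqref{eq:pack} is
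at most $C$ times
\[
\sum_{S:\ t_2\leq r}\frac{\lambda_{t_2}\,t_2}{r^2}
+\sum_{S:\ st_1>r}\frac{\lambda_{t_1}}{st_1}
+\sum_{S:\ st_1\leq r<t_2}\frac{\lambda_S}{r}.
\]
The classes are disjoint, so \eqref{eq:tails} bounds the first two sums by
$Cn(r)$. Consider a class in the third sum. Since $st_2\leq t_1$, the radius $r$
belongs to $[st_1,t_1]$ or to $[st_2,t_2]$, whence $\lambda_S\leq r\,n(r)$. The
block of $S$ meets $[r,r/s]$, so at most two blocks occur. Within a block, the
integers $\lfloor\log_2\lambda_S\rfloor$ are distinct. The third sum is therefore
at most $8n(r)$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorems \ref{th:lower} and B]
If $\Psi>0$, the set given by Proposition~\ref{prop:polygons} has
$M_{\mu,\eps}(K')\neq\emptyset$, and Theorem~\ref{th:lower} follows. If $\Psi=0$,
use Example~\ref{ex:two}.

Now let $\eta\leq s\eps$. For $T\geq\eps$, Lemma~\ref{lem:W}(b) and
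\eqref{eq:doubling} give
\[
\int_\eps^TW(t)\,t^{d-2}\dd t\leq\frac{C\,n(T)\,T^d}{s}\int_\eps^T\frac{\mathrm{d}t}{t^2}
\leq\frac{C\,n(T)\,T^d}{\eta}.
\]
Hence $\Psi\geq cI(\eps)$. If $d\geq3$ or $s>2^{-7}$, then $\Lambda\leq8$, and
Theorem B follows from Proposition~\ref{prop:polygons}. The remaining case is
Proposition~\ref{prop:plane}.
\end{proof}

\begin{proof}[Proof of Corollary C]
By Lemma~\ref{lem:W}(d), the range $t\geq D$ contributes at most
$C\Lambda(D/s)^{d-1}$ to $I(\eps)$. For $t\leq D$ we have $n(t)\leq C(D/t)^d$. By
Lemma~\ref{lem:W}(b), for $\eps\leq t\leq D$,
\[
W(t)\leq\frac Cs\min\{N,(D/t)^d\}\ \text{ in (i)},\qquad
W(t)\leq C\min\{N,(D/t)^d/s\}\ \text{ in (ii)},
\]
where $\eps=0$ in (ii). Finally
$\int_0^\infty\min\{N,(A/t)^d\}\,t^{d-2}\dd t=CA^{d-1}N^{1/d}$ for every $A>0$.
The upper bounds now follow from Theorem A.

For optimality, apply Theorem B to a cubic grid $K$ of diameter $D$ with $k^d$
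points, $k\geq2$. For $r\leq D$, $n(r)$ is comparable to $\min\{k^d,(D/r)^d\}$.
For (i), take $\eps=DN^{-1/d}/4$ and $k\geq D/(s\eps)$. Then
$n(\eps/2)\leq CN$, while $W(t)\geq c(D/t)^d/s$ on $[\eps,D]$ and
$W(t)\geq cD/(st)$ for $t\geq D$. For (ii), take $k^d$ comparable to $N$ and
$\eps$ small. Then $W(t)\geq c\min\{N,(D/t)^d/s\}$ for $t\leq D$, $W\geq1$
everywhere, and $K'$ has at most $CN$ points by \eqref{eq:adm}. In both cases
$I(\eps)$ is at least $c$ times the stated expression. (In (ii), when $Ns<1$, the
second term dominates the first.)
\end{proof}

\section{A finiteness result for rectifiable boundaries}

Since $n\leq W\leq n/s$, Theorems A and B show that the covering numbers and the
diameter control the volume of the whole $\mu$-medial axis, for
$1/2\leq\mu<1$, if and only if $\int_0^Dn(t)\,t^{d-2}\dd t<\infty$. This integral
diverges logarithmically when $\partial K$ is a hypersurface.
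Lemma~\ref{lem:local} also shows that the divergence disappears under a
rectifiability assumption.

For $p\in\partial K$, call $(p,r)$ \emph{$\delta$-flat} if there is a hyperplane
$P$ such that $\partial K\cap\B(p,r)$ lies within $\delta r$ of $P$ and
$P\cap\B(p,r)$ lies within $\delta r$ of $\partial K$. Let $E(\delta,r)$ be the
set of $p\in\partial K$ for which this fails. Suppose that $\partial K$ is
uniformly rectifiable of dimension $d-1$, as is the boundary of a bounded
Lipschitz domain. Then there is $\kappa>0$ such that
$\Haus^{d-1}(\partial K\cap\B(p,r))\geq\kappa r^{d-1}$ for $p\in\partial K$ and
$r\leq D$. Moreover, the bilateral weak geometric lemma of David and Semmes
\cite[Theorem I.2.4]{DS} gives
\[
A(\delta)=\int_0^D\Haus^{d-1}(E(\delta,r))\,\frac{\mathrm{d}r}{r}<\infty
\qquad\text{for every }\delta>0 .
\]

\begin{proposition}
If $\partial K$ is uniformly rectifiable of dimension $d-1$, then for every
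$\mu<1$,
\[
\Haus^{d-1}(\Med_\mu(K))\leq
C\,\frac{A(s^2/300)}{\kappa s}+C\Lambda\,(D/s)^{d-1}<\infty .
\]
\end{proposition}

\begin{proof}
Let $\delta=s^2/300$ and $t=2^{-j}D$ with $j\geq4$. Let $Z$ be the set of all
projections of points of $L_t$. We claim that
$\partial K\cap\B(p,t)\subseteq E(\delta,r)$ for $p\in Z$ and $r\in[8t,16t]$.

Otherwise, let $p\in\proj_K(x)$ with $x\in L_t$, and let $(p',r)$ be
$\delta$-flat with hyperplane $P$, where $|p'-p|\leq t$. Put
$\theta=16\delta t\leq t$. All projections of $x$ lie in $\B(p',5t)$, hence within
$\theta$ of $P$. Let $x_0$ be the point of $P$ nearest to $x$, and
$h=|x-x_0|\leq3t$. Since $x_0\in\B(p',6t)$, we have $\dK(x)\leq h+\theta$. So
every $q\in\proj_K(x)$ satisfies
\[
|q-x_0|^2=\dK^2(x)-h^2+2\langle q-x_0,x-x_0\rangle
\leq4h\theta+\theta^2\leq208\,\delta t^2<s^2t^2 .
\]
This contradicts $\rK(x)>st$, and proves the claim.

Choose a maximal subset of $Z$ with mutual distances greater than $2t$, and let
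$m$ be its cardinality. By the claim,
$\kappa\,m\,t^{d-1}\leq\Haus^{d-1}(E(\delta,r))$ for all $r\in[8t,16t]$. On the
other hand $Z$ is covered by $Cm$ balls of radius $t$, so Lemma~\ref{lem:local}
gives
\[
\Haus^{d-1}(L_t)\leq\frac{C\,m\,t^{d-1}}{s}
\leq\frac{C}{\kappa s}\int_{8t}^{16t}\Haus^{d-1}(E(\delta,r))\,\frac{\mathrm{d}r}{r}.
\]
Sum over $j\geq4$, and bound the remaining part $M_{\mu,D/8}(K)$ by
Corollary C(i).
\end{proof}

\end{document}
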